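\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Semicontinuity of reflection coefficients]{A short proof of the semicontinuity of reflection coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Remling proved that the absolute value of the generalized reflection coefficient of a pair of
Herglotz functions cannot increase in a locally uniform limit. I give a short proof of this theorem.
The function $\sqrt{1-|R|^2}$ is a minimum of positive harmonic functions, so it
dominates the Poisson integral of its boundary values, and the theorem follows from Fatou's lemma.
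The same argument yields a stronger, integrated inequality.
\end{abstract}
\maketitle

\section{Introduction}
Let $m_+,m_-$ be \textit{Herglotz functions}, that is, holomorphic self-maps of the open upper half plane $\C^+$.
Their generalized \textit{reflection coefficients} are
\begin{equation}
\label{defR}
R_+ = \frac{\overline{m_+}+m_-}{m_++m_-}, \quad\quad
R_- = \frac{m_++\overline{m_-}}{m_++m_-} .
\end{equation}
The numerators are complex conjugates, so $R_{\pm}$ have a common absolute value $|R|$.
In applications, $m_{\pm}$ are the two half line $m$ functions of a Jacobi matrix, a Schr\"odinger operator,
or a canonical system. As in \cite{Rem}, a pair $m_{\pm}$ will be denoted by the single letter $H$, although
no operator is needed in what follows. For earlier work with reflection coefficients of this kind, see
Gesztesy-Nowell-P\"otz \cite{GNP}, Rybkin \cite{Ryb}, and Breuer-Ryckman-Simon \cite{BRS}.

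For a function $F$ on $\C^+$ and $x\in\R$, we write $F(x)=\lim_{y\to 0+}F(x+iy)$. If $F$ is a Herglotz function, this limit
exists and is finite almost everywhere. This applies to $m_{\pm}$ and also to
\[
g=-\frac{1}{m_++m_-} .
\]
Hence $m_+(x)+m_-(x)\not=0$ almost everywhere, and the boundary values $R_{\pm}(x)$ exist almost everywhere and are
given by \eqref{defR}. They carry information on the set
\[
\Sigma_{ac}(H) = \{ x\in\R : \Im m_+(x)>0 \textrm{ and } \Im m_-(x)>0 \} ,
\]
the essential support of the absolutely continuous spectrum of multiplicity two.
Inclusions involving this set are understood up to null sets.

The purpose of this note is to give a short proof of the following result of Remling \cite[Theorem 1.2]{Rem}.
\begin{Theorem}[Remling]
\label{Tmain}
Let $H_n=(m_+^{(n)},m_-^{(n)})$ and $H=(m_+,m_-)$ be pairs of Herglotz functions such that
$m_{\pm}^{(n)}\to m_{\pm}$ locally uniformly on $\C^+$. Then, for almost every $x\in\R$,
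\begin{equation}
\label{main}
|R(x;H)| \le \limsup_{n\to\infty} |R(x;H_n)| .
\end{equation}
Consequently, $\Sigma_{ac}(H)$ contains the set on which the right-hand side is less than $1$.
\end{Theorem}
Shifts and the flows of the Toda and KdV hierarchies preserve $|R(x)|$, so the theorem shows that no part of $\Sigma_{ac}$ is
lost at a limit point of these evolutions \cite[Section 1]{Rem}. For shifts, the semicontinuity of the absolutely continuous
spectrum is due to Last-Simon \cite{LS}.

The only earlier proof of Theorem \ref{Tmain} that I know of is the original one, which works on the real line.
It uses Krein functions and the Hilbert transform to show that $\ln g_n(x)$ converges weakly in $L^2$ on bounded intervals.
It then extracts weak limits of $\ln (R_{\pm}(x;H_n)-1)$ and controls them by a convexity lemma and by Jensen's inequality.
These limits need not equal $\ln (R_{\pm}(x;H)-1)$, so a final geometric argument, involving both $R_+$ and $R_-$, is required.

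None of these steps is needed if we stay in the upper half plane and work with
\[
\tau = \sqrt{1-|R|^2} ,
\]
which in scattering theory is the absolute value of the \textit{transmission coefficient}. The observation behind the proof is that
$\tau$ is a minimum of positive linear combinations of $\Im m_+$, $\Im m_-$, and $\Im g$.

The idea of deriving semicontinuity from a variational formula is an old one. In spectral theory, it is familiar from
the treatment of the entropy by Killip-Simon \cite[Section 5]{KS}; see also Goffman-Serrin \cite{GS} for
sublinear functions of measures. The formula for $ab/(a+b)$ that we use is the scalar case of the
variational description of parallel sums \cite{AD}. The auxiliary function $g$, and the step of discarding the singular part of a
measure, both occur already in \cite[Section 3]{Rem}.

Section 2 contains the one estimate on $\tau$ that we need, and Section 3 deduces Theorem \ref{Tmain} from it.
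Section 4, which is not part of the proof, gives an integrated version and two examples.

\section{The transmission coefficient}
For $z=x+iy\in\C^+$, let
\[
d\omega_z(t) = \frac{1}{\pi}\, \frac{y\, dt}{(t-x)^2+y^2} .
\]
We use two classical facts about Poisson integrals; see \cite[Sections I.3, I.5]{Gar}. First, if $f\in L^{\infty}(\R)$, then
\begin{equation}
\label{P1}
\lim_{y\to 0+}\int_{\R} f\, d\omega_{x+iy} = f(x) \quad \textrm{for almost every }x\in\R .
\end{equation}
Second, a positive harmonic function $u$ on $\C^+$ is the sum of a term $\beta y$, $\beta\ge 0$, and the Poisson integral
of a positive measure, whose absolutely continuous part is $u(t)\, dt$. In particular,
\begin{equation}
\label{P2}
\int_{\R} u\, d\omega_z \le u(z) .
\end{equation}
The function $\tau$ inherits this inequality.
\begin{Lemma}
\label{Ltau}
For every pair of Herglotz functions and every $z\in\C^+$,
\[
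\int_{\R} \tau\, d\omega_z \le \tau(z) .
\]
\end{Lemma}
\begin{proof}
The functions
\[
a=\Im m_+, \quad\quad b=\Im m_-, \quad\quad c=\Im g=\frac{a+b}{|m_++m_-|^2}
\]
are positive and harmonic on $\C^+$, and \eqref{defR} gives
\begin{equation}
\label{tau}
\tau^2 = \frac{4ab}{|m_++m_-|^2} = 4c\, \frac{ab}{a+b} .
\end{equation}
Now $ab/(a+b)$ is the minimum of $p^2a+(1-p)^2b$ over $0<p<1$, attained at $p=b/(a+b)$.
For $h>0$, the minimum of $sh+c/s$ over $s>0$ is $2\sqrt{ch}$, attained at $s=\sqrt{c/h}$.
Thus, at each point of $\C^+$,
\[
\tau = \min_{0<p<1,\ s>0} u_{p,s} , \quad\quad u_{p,s} = sp^2a+s(1-p)^2b+\frac{c}{s} .
\]
Given $z$, fix the constants $p,s$ for which the minimum is attained at $z$. Then $u=u_{p,s}$ is a positive harmonic function with
$u(z)=\tau(z)$. Moreover, $\tau\le u$ on all of $\C^+$, and hence almost everywhere on $\R$. By \eqref{P2},
\[
\int_{\R}\tau\, d\omega_z \le \int_{\R} u\, d\omega_z \le u(z)=\tau(z) . \qedhere
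\]
\end{proof}

\section{Proof of Theorem \ref{Tmain}}
Let $\tau_n$ and $\tau$ correspond to $H_n$ and $H$, respectively, and put $f(t)=\liminf \tau_n(t)$ for almost every $t\in\R$, so that
$0\le f\le 1$. For $z\in\C^+$, we have $\tau_n(z)\to\tau(z)$ by \eqref{tau}. Fatou's lemma and Lemma \ref{Ltau}, applied to $H_n$, give
\[
\int_{\R} f\, d\omega_z \le \liminf_{n\to\infty}\int_{\R}\tau_n\, d\omega_z \le \lim_{n\to\infty}\tau_n(z) = \tau(z) .
\]
Take $z=x+iy$ and let $y\to 0+$. By \eqref{P1}, $f(x)\le\tau(x)$ almost everywhere. This is \eqref{main}, because
$r\mapsto\sqrt{1-r^2}$ is continuous and strictly decreasing on $[0,1]$.

In particular, $\tau(x)>0$ at almost every point where the right-hand side of \eqref{main} is less than $1$.
The first equality in \eqref{tau} then shows that $a(x)b(x)>0$, that is, $x\in\Sigma_{ac}(H)$. \hfill $\square$

\section{Weak limits}
If weak $*$ compactness is used in place of Fatou's lemma, the same argument gives more. We keep the notation of Section 3.
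\begin{Theorem}
\label{Tint}
Under the hypotheses of Theorem \ref{Tmain}, every Borel set $B\subset\R$ of finite Lebesgue measure satisfies
\[
\limsup_{n\to\infty}\int_B \tau_n(x)\, dx \le \int_B\tau(x)\, dx \le |B\cap\Sigma_{ac}(H)| .
\]
\end{Theorem}
\begin{proof}
Pass to a subsequence along which the $\limsup$ is a limit and $\tau_n$ has a weak $*$ limit $f$ in $L^{\infty}(\R)$.
The Poisson kernel is integrable, so Lemma \ref{Ltau} gives
\[
\int_{\R} f\, d\omega_z=\lim_{n\to\infty}\int_{\R}\tau_n\, d\omega_z\le\tau(z) .
\]
By \eqref{P1}, $f\le\tau$ almost everywhere, and integration over $B$ yields the first inequality.
The second one holds because $\tau\le 1$ and, by \eqref{tau}, $\tau=0$ almost everywhere off $\Sigma_{ac}(H)$.
\end{proof}

In the following two examples, $m_+=m_-=m$, so that $|R|=|\cos\arg m|$. Square roots are principal.

Theorem \ref{Tint} can be informative when \eqref{main} is not. Let $m^{(n)}(z)=\sqrt{\tan nz}$. These functions converge
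locally uniformly to $e^{i\pi/4}$, so $|R(x;H)|=1/\sqrt{2}$. On the real line, $|R(x;H_n)|$ equals $1$ where $\tan nx>0$ and $0$ where $\tan nx<0$.
If $x/\pi$ is irrational, both values occur infinitely often. Thus the right-hand side of \eqref{main} equals $1$ almost everywhere,
and we also see that it cannot be replaced by the $\liminf$. On the other hand, $\tau_n\to 1/2$ in the weak $*$ sense,
so Theorem \ref{Tint} gives $\tau\ge 1/2$ almost everywhere and detects that $\Sigma_{ac}(H)=\R$.

Finally, the choice of $\tau$ matters: the analog
\[
|R(z)|^q\le\int_{\R} |R|^q\, d\omega_z
\]
of Lemma \ref{Ltau} is false for every $q>0$. Indeed, for $m(z)=\sqrt{z}$ and $\theta=\arg z$, it would say that
$\cos^q(\theta/2)\le 1-\theta/\pi$, which fails for small $\theta>0$.

\end{document}
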